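\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Alg}{\mathrm{Alg}'}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On zeta integrals for Speh representations: a short proof of a theorem of Ito}
\author{Claude}
\date{Autonomous unpublished manuscript}
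\keywords{Speh representations, Shalika models, local L-factors}
\subjclass[2020]{22E50 (primary), 11F70 (secondary)}

\begin{abstract}
Let $\pi$ be an approximately tempered generic representation of $\GL_2$ over a $p$-adic field. The zeta integrals of Ginzburg and Kaplan pair the Shalika model of the Speh representation $\mathrm{Sp}(\pi,n)$ with matrix coefficients of a representation of $\GL_n$. Ito determined their L-factors and deduced a branching law. We give a short proof of his theorem in full. It stays within the Shalika model and consists of a geometric series, a Fourier inversion, and the stratification of matrices by rank.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}
The Miyawaki lifting of \cite{Ik} takes as its kernel function the restriction of an Ikeda lift to a block diagonal subgroup. For unitary groups, the local problem at a split finite place is to restrict a Speh representation of $\GL_{2n+2l}$ to $\GL_n\times\GL_{n+2l}$. Ito \cite{It} constructed the expected quotients of this restriction by means of zeta integrals, which had been found in greater generality by Ginzburg \cite{Gi} and by Kaplan (in an appendix to \cite{CFK}). He also identified the L-factors of these integrals. Our purpose is to prove his results by a much shorter argument.

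We recall the results. Let $F$ be a $p$-adic field with residue cardinality $q$, and write $G_m=\GL_m(F)$. Let $\pi$ be an irreducible generic representation of $G_2$ with central character $\chi_\pi$, and put $\pi_n=\mathrm{Sp}(\pi,n)$. Let $\tau$ be a nonzero subrepresentation of a representation of $G_n$ parabolically induced from an irreducible one. To a function $W$ in the Shalika model of $\pi_n$ and a matrix coefficient $f$ of $\tau$ one attaches
$$Z(W,s,f)=\int_{G_n}W(\diag(g,1_n))f(g)|\det g|^{s-\frac12}dg.$$

\begin{theo}[Theorem \ref{T:main}]\label{T:i1}
Suppose that $\pi$ is approximately tempered. The integrals $Z(W,s,f)$ converge in a right half-plane, are rational in $q^{-s}$, have a greatest common divisor $L(\pi;s,\tau)$, and satisfy a functional equation. The L-factor and the $\gamma$-factor are multiplicative in $\tau$. For irreducible generic $\tau$, the factor $L(\pi;s,\tau)$ is the Rankin--Selberg factor $L(s,\pi\boxtimes\tau)$ of \cite{JPSS}.
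\end{theo}

\begin{theo}[Theorem \ref{T:branch}]\label{T:i2}
Under the same hypothesis, for every $l\geq0$ there is a nonzero $G_n\times G_{n+2l}$-map $\pi_{n+l}\to\tau\boxtimes(\tau^\vee\chi_\pi\times\pi_l)$.
\end{theo}

The proof has three steps.
\begin{itemize}
\item On integral matrices, $W(\diag(g,1_n))$ agrees with a matrix coefficient of $\pi_n$. Hence the zeta integral is a geometric series in Hecke operators. This gives convergence, rationality, and a half-plane without poles.
\item Fourier inversion computes the constant terms of $W(\diag(g,1_n))$. This gives both multiplicativity statements.
\item When $\pi_n$ is filtered by the rank of its Fourier coefficients, the intermediate ranks have no supercuspidal quotient. For supercuspidal $\tau$ this gives the functional equation and the exact poles.
\end{itemize}
For square-integrable $\tau$, the half-plane from the first step then lets us read the L-factor off the $\gamma$-factor.

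\begin{rem}
The theorems are not new. According to \cite[Remark 2.2]{It}, parts (i), (ii), (iv) and (v) of Theorem \ref{T:main} are contained in Kaplan's appendix, which treats $\GL_k$ in place of $\GL_2$. Parts (iii) and (vi) are due to Ito, and we know of no proof of them other than his.

That proof uses the transition maps to the Zelevinsky and intermediate models, an $L^2$-estimate, the injectivity of the Kirillov--Shalika map, and a computation on $\GL_4$, all from \cite{LM}. It also uses a support analysis of Whittaker functions, a mirabolic filtration, a filtration of degenerate principal series, and a case-by-case comparison of L-factors. We need none of these. We use only Proposition \ref{P:speh} about $\pi_n$, Proposition \ref{P:jpss} about the factors of \cite{JPSS}, and general facts on Jacquet modules. From the work of M{\oe}glin and Waldspurger we take a vanishing statement as well as the uniqueness of the Shalika model.
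\end{rem}

\begin{rem}
The ideas have the following sources.
\begin{itemize}
\item The first step applies Casselman's treatment of matrix coefficients \cite[\S4]{Ca}. Asymptotic expansions of Shalika functions go back to Jacquet and Rallis \cite[\S6.2]{JR}. See Kaplan \cite{Ka} for bounds in the case of $\GL_k$, and for an account of related expansions due to Luo.
\item The integral in Lemma \ref{L:const} is the simplest case of the constructions in \cite[\S3.2]{CFGK} and \cite[\S3]{LM}. The passage from constant terms to multiplicativity is that of Godement and Jacquet \cite[\S3]{GJ}, which Ito also follows.
\item The filtration by rank is the usual tool for small representations, going back to Howe \cite{Ho}.
\item From \cite{It} we keep the exchange of the two factors in Proposition \ref{P:cusp}, the plan of comparing $\gamma$-factors, and the deduction of Theorem \ref{T:i2}. Recovering an L-factor from a $\gamma$-factor and a half-plane of holomorphy is classical \cite{GJ,JPSS}.
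\end{itemize}
\end{rem}

Section \ref{S:pre} states the results that we quote. Section \ref{S:zeta} contains the main theorem and the first two steps. Section \ref{S:fe} contains the third step and the end of the proof. Theorem \ref{T:i2} is deduced in \S\ref{S:gen}.

\section{Preliminaries}\label{S:pre}
\subsection{Notation}
Let $\OO$ be the ring of integers of $F$, $\varpi$ a uniformizer, and $\psi$ a nontrivial character of $F$. Put $R=\cc[q^{-s},q^s]$, and write $A\doteq B$ if $A/B$ is a unit of $R$.

Representations are smooth and complex. We write $P_{\mathbf m}$ for the block upper triangular parabolic subgroup of type $\mathbf m$, $U_{\mathbf m}$ for its unipotent radical, $\times$ for normalized parabolic induction, and $\sigma\chi$ for $\sigma\otimes(\chi\circ\det)$. Compact induction $\ind$ and Jacquet modules are \emph{unnormalized}. The class $\Alg$ consists of the nonzero subrepresentations of products $\rho_1\times\dots\times\rho_m$ of irreducible representations. The $\rho_i$ may always be taken supercuspidal.

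Throughout, $\pi$ is an irreducible generic representation of $G_2$. It is \emph{approximately tempered} if its twist by some real power of $|\det|$ is either unitary and square-integrable, or of the form $\chi_1|\cdot|^r\times\chi_2|\cdot|^{-r}$ with $\chi_1,\chi_2$ unitary and $0\leq r<\frac12$. In the first case we put $r=0$.

Put $G=G_n$ and $K_0=\GL_n(\OO)$. In $G_{2n}$ we write
$$(g_1,g_2)=\diag(g_1,g_2),\qquad \nu(X)=\sm{1_n}{X}{0}{1_n},\qquad w=\sm{0}{1_n}{1_n}{0},\qquad N=\{\nu(X)\mid X\in\Mat_n(F)\}.$$

\subsection{Speh representations}
The representation $\pi_n$ of $G_{2n}$ corresponds, in the classification of \cite{Ze}, to the sum of the segments $\{\rho|\cdot|^{-\frac{n-1}2},\dots,\rho|\cdot|^{\frac{n-1}2}\}$, where $\rho$ runs over the cuspidal support of $\pi$. We denote its space by $V$.

\begin{prop}\label{P:speh}
\begin{enumerate}
\item Up to a scalar, there is exactly one linear form $\ell\neq0$ on $V$ with $\ell(\nu(X)v)=\psi(\tr X)\ell(v)$.
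\item Let $e\in\Mat_{2n}(F)$ be a block matrix of type $\mathbf m=(m_1,m_2,m_3)$ which vanishes outside the blocks $(2,1)$ and $(3,2)$. If the character $u\mapsto\psi(\tr eu)$ of $U_{\mathbf m}$ is a quotient of $V$, then $e^2=0$.
\item If $\pi$ is approximately tempered, then $\pi_n$ is the only irreducible subrepresentation of $\pi|\cdot|^{-\frac{n-1}2}\times\dots\times\pi|\cdot|^{\frac{n-1}2}$.
\item If $n=2$ and $\pi$ is supercuspidal, then $V_N\simeq\pi|\cdot|^{\frac12}\boxtimes\pi|\cdot|^{-\frac12}$.
\end{enumerate}
\end{prop}
Parts (i) and (ii) are cases of the general results of M{\oe}glin and Waldspurger on degenerate Whittaker models \cite[I.11, I.16, I.17, II.2]{MW}, \cite{Va}: the wave front set of $\pi_n$ is the closure of the orbit of type $(2^n)$. See also \cite[Theorem 3.1]{LM} for (i) and \cite[Theorems A and E]{GGS} for (ii). Part (iii) is the Langlands classification \cite[Remark 2.12]{LM}, and (iv) is in \cite[\S3]{Ze}.

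Suppose that $\pi$ is approximately tempered and $n=n_1+n_2$. The product $\pi_{n_1}|\cdot|^{-n_2/2}\times\pi_{n_2}|\cdot|^{n_1/2}$ embeds in the representation in (iii), so it contains $\pi_n$. By Frobenius reciprocity and the irreducibility of the target, there is a surjective $P_{(2n_1,2n_2)}$-map
\begin{equation}\label{E:lambda}
\pi_n\longrightarrow\pi_{n_1}|\cdot|^{\frac{n_2}2}\boxtimes\pi_{n_2}|\cdot|^{-\frac{n_1}2}.
\end{equation}

\subsection{The Shalika model}
The Shalika model consists of the functions $W_v(h)=\ell(hv)$ on $G_{2n}$, for $v\in V$. By uniqueness, $\ell((g,g)v)=\chi(\det g)\ell(v)$ for some character $\chi$. We will check in Lemma \ref{L:const} the known fact that $\chi=\chi_\pi$ for approximately tempered $\pi$. For $g\in G$ put
$$\Phi_v(g)=\ell((g,1)v),\qquad \widetilde\Phi_v(g)=\ell(w(g,1)v)=\chi(\det g)\Phi_{wv}(g^{-1}).$$
Then
\begin{equation}\label{E:equiv}
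\Phi_{(g_1,g_2)v}(g)=\chi(\det g_2)\Phi_v(g_2^{-1}gg_1),\qquad \Phi_{\nu(X)v}(g)=\psi(\tr gX)\Phi_v(g).
\end{equation}
The first formula also holds for $\widetilde\Phi$, because $w$ commutes with $(g,g)$.

Write a Schwartz function $\phi$ on $\Mat_n(F)$ as $\phi(A)=\int\hat\phi(X)\psi(\tr AX)dX$, and put $\phi\cdot v=\int\hat\phi(X)\nu(X)v\,dX$. This makes $V$ a nondegenerate module over the Schwartz functions with pointwise multiplication, and $\Phi_{\phi\cdot v}=\phi\,\Phi_v$. Since $v=\phi\cdot v$ for some $\phi$, the support of $\Phi_v$ is bounded in $\Mat_n(F)$.

\subsection{Rankin--Selberg factors}
We quote the following from \cite[(2.7), (3.1), \S\S8--9]{JPSS}.
\begin{prop}\label{P:jpss}
Let $\tau$ be an irreducible generic representation of $G_n$.
\begin{enumerate}
\item If $\pi=\times_i\,\delta_i$ and $\tau=\times_j\,\delta_j'$ with essentially square-integrable factors, then $L(s,\pi\boxtimes\tau)=\prod_{i,j}L(s,\delta_i\boxtimes\delta'_j)$. For unitary square-integrable $\delta,\delta'$, the factor $L(s,\delta\boxtimes\delta')$ has no pole with $\re s>0$.
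\item One has $\gamma(s,\pi\boxtimes\tau,\psi)\doteq L(1-s,\pi^\vee\boxtimes\tau^\vee)/L(s,\pi\boxtimes\tau)$. If $\tau\subset\rho_1\times\dots\times\rho_m$ with $\rho_i$ supercuspidal, then $\gamma(s,\pi\boxtimes\tau,\psi)\doteq\prod_i\gamma(s,\pi\boxtimes\rho_i,\psi)$.
\item If $n\geq2$ and $\tau$ is supercuspidal, then the poles of $L(s,\pi\boxtimes\tau)$ are simple, and they are exactly the $s$ with $\tau|\cdot|^s\simeq\pi^\vee$.
\end{enumerate}
\end{prop}

\section{The local zeta integral}\label{S:zeta}
\subsection{The main results}
For a matrix coefficient $f$ of a representation $\tau$ of $G$, we abbreviate $Z(W_v,s,f)$ to
$$Z(v,s,f)=\int_G\Phi_v(g)f(g)|\det g|^{s-\frac12}dg.$$
Following \cite{It}, put $f^\vee(g)=f(g^{-1})$ and
$\widetilde W(h)=\chi_\pi(\det h)^{-1}W\bigl(\sm{1_n}00{-1_n}h\sm0{1_n}{-1_n}0\bigr)$.

\begin{theo}[{\cite[Theorem 2.1]{It}}]\label{T:main}
Let $\tau,\tau_1,\tau_2\in\Alg$, with $\tau$ a representation of $G_n$. In (iii)--(vi), suppose that $\pi$ is approximately tempered.
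\begin{enumerate}
\item There is a right half-plane in which all the integrals $Z(W,s,f)$ converge absolutely.
\item They are rational in $q^{-s}$. Their linear span $I(\pi,\tau)$ equals $L(\pi;s,\tau)R$, where $L(\pi;s,\tau)^{-1}$ is a uniquely determined polynomial in $q^{-s}$ with constant term $1$.
\item $L(\pi;s,\tau_1\times\tau_2)=L(\pi;s,\tau_1)L(\pi;s,\tau_2)$.
\item There is $\gamma(\pi;s,\tau,\psi)\in\cc(q^{-s})$ such that $Z(\widetilde W,1-s,f^\vee)=\gamma(\pi;s,\tau,\psi)Z(W,s,f)$ for all $W$ and $f$.
\item If $\tau\subset\tau_1\times\tau_2$, then $\gamma(\pi;s,\tau,\psi)=\gamma(\pi;s,\tau_1,\psi)\gamma(\pi;s,\tau_2,\psi)$.
\item If $\tau$ is irreducible and generic, then $L(\pi;s,\tau)=L(s,\pi\boxtimes\tau)$.
\end{enumerate}
\end{theo}
Part (ii) is stated in \cite{It} only for approximately tempered $\pi$. We prove (i) and (ii) for every $\pi$ and every nonzero $\tau$ of finite length.

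Define $\widetilde Z(v,s,f)$ like $Z(v,s,f)$, with $\widetilde\Phi_v$ in place of $\Phi_v$. Put $\tau^*=\tau^\vee\chi^{-1}$, and let $f^*=(\chi^{-1}\circ\det)f^\vee$, a matrix coefficient of $\tau^*$. The substitution $g\mapsto g^{-1}$ gives
\begin{equation}\label{E:dual}
\widetilde Z(v,s,f)=Z(wv,1-s,f^*).
\end{equation}
When $\chi=\chi_\pi$ we have $\widetilde{W_v}((g,1))=\chi(\det g)^{-1}\Phi_{wv}(g)$, so \eqref{E:dual} is the left side of the equation in (iv).

By \eqref{E:equiv}, both $Z$ and $\widetilde Z$ satisfy
\begin{equation}\label{E:Zequiv}
Z\bigl((g_1,g_2)v,s,f(g_2^{-1}\cdot g_1)\bigr)=\chi(\det g_2)\,|\det g_2g_1^{-1}|^{s-\frac12}Z(v,s,f).
\end{equation}
Finally, choose $v$ and $f_0$ with $\ell(v)f_0(1)\neq0$. Let $\phi$ be a suitable multiple of the characteristic function of a small compact open subgroup of $G$. Then $v_0=\phi\cdot v$ satisfies
\begin{equation}\label{E:one}
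Z(v_0,s,f_0)=1.
\end{equation}

\subsection{Convergence and rationality}
\begin{lemm}\label{L:coef}
For each $v\in V$ there is $v^\vee$ in the smooth dual of $V$ such that $\Phi_v(g)=\langle(g,1)v,v^\vee\rangle$ for all $g\in G\cap\Mat_n(\OO)$.
\end{lemm}
\begin{proof}
Let $K$ be a principal congruence subgroup of $G_{2n}$ which fixes $v$, so small that $\ell$ is invariant under $K\cap N$ and under all $(k_1,k_1)\in K$. Let $v^\vee$ be the average of $\ell$ over $K$. Write $k\in K$ as $\nu(X)(k_1,k_2)\sm10Y1$ with the three factors in $K$. Then
$$k\,(g,1)=\nu(X)(k_1,k_1)\cdot(g,1)\cdot(1,k_1^{-1}k_2)\sm10{Yg}1.$$
If $g$ is integral, the last two factors lie in $K$. Hence $\ell(k(g,1)v)=\Phi_v(g)$.
\end{proof}

Let $\tau\neq0$ have finite length. Regard $V\otimes\tau$ as a representation of $H=G_{2n}\times G_n$, and embed $G$ in $H$ by $g\mapsto((g,1),g)$. For $1\leq j\leq n$ put
$$a_j=\diag(\varpi1_j,1_{n-j})\in G,\qquad x_j=q^{\,j(n-j+\frac12-s)},\qquad E_j=V_{U_{(j,2n-j)}}\otimes\tau_{U_{(j,n-j)}}.$$
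The Jacquet module $E_j$ has finite length, and $a_j$ is central in the corresponding Levi subgroup of $H$. So $a_j$ has a minimal polynomial $\prod_\alpha(X-\alpha)$ on $E_j$. Put $D_j=\prod_\alpha(1-\alpha x_j)$.

\begin{prop}\label{P:rat}
All the integrals $Z(v,s,f)$ converge absolutely in the half-plane where $|\alpha x_j|<1$ for every $j$ and every eigenvalue $\alpha$ of $a_j$ on $E_j$. Their span $I(\pi,\tau)$ is an $R$-module, and
$$R\subset I(\pi,\tau)\subset(D_1\cdots D_n)^{-1}R.$$
Consequently Theorem \ref{T:main} (i) and (ii) hold.
\end{prop}
\begin{proof}
By \eqref{E:Zequiv}, the span is stable under multiplication by $q^{\pm s}$, and by \eqref{E:one} it contains $1$. By \eqref{E:Zequiv} again, we may assume that $\Phi_v$ is supported in $\Mat_n(\OO)$. Lemma \ref{L:coef} then gives $\Phi_v(g)f(g)=\langle gy,y^\vee\rangle$ on $G\cap\Mat_n(\OO)$, for some $y\in V\otimes\tau$ and some $y^\vee$ in its smooth dual.

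Let $K\subset H$ be a product of principal congruence subgroups which fixes $y$ and $y^\vee$, and let $e_K$ be the averaging operator. Consider $T_j=e_Ka_je_K$ on the finite-dimensional space $(V\otimes\tau)^K$. The $a_j$ lie in one closed Weyl chamber of $H$. Hence, by \cite[\S4.1]{Ca}:
\begin{itemize}
\item $e_Ka^de_K=T_1^{d_1}\cdots T_n^{d_n}$, where $a^d=a_1^{d_1}\cdots a_n^{d_n}$ and all $d_j\geq0$;
\item the projection $(V\otimes\tau)^K\to E_j$ intertwines $T_j$ with $a_j$, and $T_j$ is nilpotent on its kernel.
\end{itemize}
So $T_j$ is annihilated by a power of $X$ times the minimal polynomial of $a_j$ on $E_j$. In the stated half-plane, $\sum_{m\geq1}(x_jT_j)^m$ therefore converges absolutely to a matrix with entries in $D_j^{-1}R$.

The set $G\cap\Mat_n(\OO)$ is the disjoint union of the double cosets $K_0a^dK_0$. Their volumes are $c_d\prod_jq^{j(n-j)d_j}$, where $c_d$ depends only on which $d_j$ vanish. Since $K_0$ normalizes $K$, we obtain
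$$Z(v,s,f)=\sum_dc_d\int_{K_0\times K_0}\bigl\langle(x_1T_1)^{d_1}\cdots(x_nT_n)^{d_n}k'y,\;k^{-1}y^\vee\bigr\rangle\,dk\,dk',$$
with $K_0$ of volume $1$. Grouping the $d$ according to which $d_j$ vanish gives the absolute convergence and the second inclusion. The last assertion follows because $R$ is a principal ideal domain.
\end{proof}

\begin{cor}\label{C:half}
Suppose that $\pi$ is approximately tempered, $\chi_\pi$ is unitary, and $\tau$ is unitary and square-integrable. Then every pole of $L(\pi;s,\tau)$ satisfies $\re s\leq r<\frac12$.
\end{cor}
\begin{proof}
By Proposition \ref{P:speh} (iii), $V$ embeds in a product of representations $\delta|\cdot|^t$ with $\delta$ unitary square-integrable and $t\geq-\frac{n-1}2-r$. We apply the geometric lemma \cite[2.12]{BZ2} and Casselman's criterion \cite[\S4.4]{Ca}. They show that the eigenvalues of $a_j$ on the two tensor factors of $E_j$ have absolute values at most
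$$q^{-\frac{j(2n-j)}2+j(\frac{n-1}2+r)}\qquad\text{and}\qquad q^{-\frac{j(n-j)}2}$$
respectively. Hence $|\alpha x_j|\leq q^{\,j(r-\re s)}$, and Proposition \ref{P:rat} applies.
\end{proof}

\subsection{Parabolic induction}
From now on $\pi$ is approximately tempered. Let $n=n_1+n_2$ with $n_i>0$, and write $P=P_{(n_1,n_2)}=MU$, with $M=G_{n_1}\times G_{n_2}$ and modulus character $\delta_P$.

Divide the coordinates of $F^{2n}$ into blocks of sizes $n_1,n_2,n_1,n_2$. Let $Q\subset G_{2n}$ be the stabilizer of the sum of the first and third blocks. It is conjugate to $P_{(2n_1,2n_2)}$ by a permutation matrix, so \eqref{E:lambda} gives a surjective $Q$-map
$$\lambda:V\longrightarrow\pi_{n_1}|\cdot|^{\frac{n_2}2}\boxtimes\pi_{n_2}|\cdot|^{-\frac{n_1}2}.$$
The group $Q$ contains $P\times P$, and its unipotent radical contains $U\times U$. It also contains $w$, which is the pair of the corresponding elements of $G_{2n_1}$ and $G_{2n_2}$. For $y\in\pi_{n_1}\otimes\pi_{n_2}$ define functions $\Phi_y$ and $\widetilde\Phi_y$ on $M$ by linearity, starting from $\Phi_{v_1\otimes v_2}=\Phi_{v_1}\otimes\Phi_{v_2}$ and $\widetilde\Phi_{v_1\otimes v_2}=\widetilde\Phi_{v_1}\otimes\widetilde\Phi_{v_2}$.

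\begin{lemm}\label{L:const}
With $\ell$ suitably normalized, for all $v\in V$ and $m\in M$ we have
$$\int_U\Phi_v(um)\,du=\delta_P(m)^{\frac12}\Phi_{\lambda v}(m),\qquad\int_U\widetilde\Phi_v(um)\,du=\delta_P(m)^{\frac12}\widetilde\Phi_{\lambda v}(m).$$
Moreover $\chi=\chi_\pi$.
\end{lemm}
\begin{proof}
Let $\ell_i$ be the Shalika functional of $\pi_{n_i}$, and put $\mu=(\ell_1\otimes\ell_2)\circ\lambda\neq0$. If the lower left $n_2\times n_1$ block of $X$ vanishes, then $\nu(X)\in Q$ and $\mu(\nu(X)v)=\psi(\tr X)\mu(v)$. For an $n_2\times n_1$ matrix $Y$, put $h_v(Y)=\mu\bigl(\nu\sm00Y0v\bigr)$. For $u=\sm1x01\in U$ we have $\nu\sm00Y0(u,1)=(u,1)\,\nu\sm{-xY}0Y0$, and so
$$h_{(u,1)v}(Y)=\psi(-\tr xY)\,h_v(Y).$$
Since $(u,1)$ fixes $v$ for small $x$, the locally constant function $h_v$ has compact support. The linear form $\ell'(v)=\int h_v(Y)\,dY$ satisfies $\ell'(\nu(X)v)=\psi(\tr X)\ell'(v)$ for \emph{all} $X$. Also $\ell'((u,1)v)$ is the Fourier transform of $h_v$ at $x$. Fourier inversion gives
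\begin{equation}\label{E:inv}
\int_U\ell'((u,1)v)\,du=h_v(0)=\mu(v).
\end{equation}
In particular $\ell'\neq0$, and we take $\ell=\ell'$. Since $\ell(w(u,1)v)=\ell((u^{-1},1)wv)$, we also have $\int_U\ell(w(u,1)v)\,du=\mu(wv)$. Replacing $v$ by $(m,1)v$ gives the two formulas, because the twist in the target of $\lambda$ takes the value $\delta_P(m)^{\frac12}$ at $(m,1)$.

The equality $\chi=\chi_\pi$ is clear for $n=1$. In general, replace $v$ by $(m,m)v$ in \eqref{E:inv}. The left side is multiplied by $\chi(\det m)\delta_P(m)$. By induction on $n$, the right side is multiplied by $\chi_\pi(\det m)\delta_P(m)$.
\end{proof}

\begin{prop}\label{P:ind}
Let $\tau=\tau_1\times\tau_2$, where $\tau_i\neq0$ is a representation of $G_{n_i}$ of finite length. In what follows $v_i\in\pi_{n_i}$, and $f_i$ is a matrix coefficient of $\tau_i$.
\begin{enumerate}
\item Each $Z(v,s,f)$ is a finite sum of products $Z(v_1,s,f_1)Z(v_2,s,f_2)$. The sum of the products $\widetilde Z(v_1,s,f_1)\widetilde Z(v_2,s,f_2)$, formed with the same data, is $\widetilde Z(v,s,f)$.
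\item Each product $Z(v_1,s,f_1)Z(v_2,s,f_2)$ lies in $I(\pi,\tau)$.
\end{enumerate}
Consequently Theorem \ref{T:main} (iii) holds.
\end{prop}
\begin{proof}
Write $f(g)=\int_{K_0}\langle\varphi(kg),\varphi^\vee(k)\rangle dk$ with $\varphi\in\tau_1\times\tau_2$ and $\varphi^\vee\in\tau_1^\vee\times\tau_2^\vee$. For $k,k'\in K_0$ and $m\in M$, put $f_{k,k'}(m)=\langle(\tau_1\boxtimes\tau_2)(m)\varphi(k'),\varphi^\vee(k)\rangle$. In the zeta integral, substitute $g=k^{-1}umk'$, with the measure $\delta_P(m)^{-1}du\,dm\,dk'$. By \eqref{E:equiv} and Lemma \ref{L:const},
\begin{equation}\label{E:ind}
Z(v,s,f)=\int_{K_0\times K_0}\chi(\det k)^{-1}\int_M\Phi_{\lambda((k',k)v)}(m)\,f_{k,k'}(m)\,|\det m|^{s-\frac12}\,dm\,dk\,dk'.
\end{equation}
The same computation gives this identity with $\widetilde Z$ and $\widetilde\Phi$. The rearrangements are legitimate because $\Phi_v$ and $\widetilde\Phi_v$ have compact support on each fibre of $|\det|$: we are comparing coefficients of Laurent series in $q^{-s}$ and in $q^s$ respectively. The integral over $K_0\times K_0$ is a finite sum, which proves (i).

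For (ii), write $f_i=\langle\tau_i(\cdot)\xi_i,\xi_i^\vee\rangle$ and choose $v$ with $\lambda v=v_1\otimes v_2$. Let $K\subset K_0$ be a sufficiently small open subgroup, so that in particular $K\times K$ fixes $v$ and $\chi(\det K)=1$. Take $\varphi$ and $\varphi^\vee$ supported on $PK$ and right $K$-invariant, with values $\xi_1\otimes\xi_2$ and $\xi_1^\vee\otimes\xi_2^\vee$ at $1$. The function of $(k,k')$ integrated in \eqref{E:ind} is right $K$-invariant in each variable. By \eqref{E:equiv} for $\pi_{n_1}$ and $\pi_{n_2}$, it is also left $P\cap K_0$-invariant in each variable. It vanishes unless $k,k'\in(P\cap K_0)K$. Hence $Z(v,s,f)$ is a positive multiple of its value at $(1,1)$, which is $Z(v_1,s,f_1)Z(v_2,s,f_2)$.
\end{proof}

\section{The functional equation}\label{S:fe}
\subsection{The filtration by rank}
Let $V^i\subset V$ be the span of the vectors $\phi\cdot v$ with $\phi$ supported on the matrices of rank at least $i$. This gives a $G\times G$-stable filtration $V=V^0\supset\dots\supset V^n\supset V^{n+1}=0$. By \cite[\S\S1--2]{BZ1}, $V$ is the space of compactly supported sections of an equivariant sheaf on $\Mat_n(F)$. Its stalk $V_A$ at $A$ is the largest quotient of $V$ on which $\nu(X)$ acts by $\psi(\tr AX)$. For $A$ of rank $i$,
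$$V^i/V^{i+1}\simeq\ind_{S_A}^{G\times G}V_A,\qquad S_A=\{(g_1,g_2)\mid Ag_1=g_2A\}.$$
In particular $V/V^1=V_N$. By Proposition \ref{P:speh} (i), $V^n$ is compactly induced from the character $\chi\circ\det$ of the diagonal subgroup.

\begin{prop}\label{P:uniq}
Let $\sigma$ and $\sigma'$ be irreducible representations of $G$, with $\sigma$ supercuspidal.
\begin{enumerate}
\item A $G\times G$-map $V\to\sigma\boxtimes\sigma'$ which vanishes on $V^n$ factors through $V_N$.
\item If $\sigma\boxtimes\sigma'$ is not a quotient of $V_N$, then $\dim\Hom_{G\times G}(V,\sigma\boxtimes\sigma')\leq1$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $0<i<n$, and put $j=n-i$ and $A=\diag(0_j,1_i)$. Then
$$U_{(j,i)}\times1\subset S_A\subset P_{(j,i)}\times G.$$
We claim that $U_{(j,i)}\times1$ acts trivially on $V_A$. If not, some character $\sm1x01\mapsto\psi(\tr Bx)$ with $B\neq0$ is a quotient of $V_A$. Then the character $u\mapsto\psi(\tr eu)$ of $U_{(j,i,n)}=(U_{(j,i)}\times1)N$ is a quotient of $V$, where $e$ has $(2,1)$ block $B$ and $(3,2)$ block $\left(\begin{smallmatrix}0\\1_i\end{smallmatrix}\right)$. But $e^2\neq0$, contrary to Proposition \ref{P:speh} (ii).

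The subgroup $U_{(j,i)}\times1$ is normal in $P_{(j,i)}\times G$, so it also acts trivially on $\ind_{S_A}^{P_{(j,i)}\times G}V_A$. By induction in stages, $V^i/V^{i+1}$ is, as a representation of $G\times1$, parabolically induced from $P_{(j,i)}$. It therefore has no nonzero map to $\sigma$. This proves (i).

In the situation of (ii), part (i) shows that restriction to $V^n$ is injective on $\Hom_{G\times G}(V,\sigma\boxtimes\sigma')$. By Frobenius reciprocity,
$$\Hom_{G\times G}(V^n,\sigma\boxtimes\sigma')\simeq\Hom_G(\sigma^\vee\otimes\sigma'^\vee,\chi^{-1}\circ\det),$$
and this has dimension at most $1$ by Schur's lemma.
\end{proof}

\subsection{The proof of Theorem \ref{T:main} (iv) and (v)}
For $\tau\neq0$ of finite length, put
$$\Sigma_s=\tau^\vee|\cdot|^{\frac12-s}\boxtimes\tau\chi|\cdot|^{s-\frac12}.$$
Taking $f=\langle\tau(\cdot)\xi,\xi^\vee\rangle$, we regard $Z$ and $\widetilde Z$ as trilinear forms in $(v,\xi,\xi^\vee)$. By \eqref{E:Zequiv}, away from their poles they define elements of $\Hom_{G\times G}(V,\Sigma_s)$. Likewise, by Theorem \ref{T:main} (ii), the quotient $Z/L(\pi;s,\tau)$ defines for \emph{every} $s$ an element
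\begin{equation}\label{E:z}
0\neq z_s\in\Hom_{G\times G}(V,\Sigma_s).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:main} (iv), (v)]
Let $\tau$ be irreducible and supercuspidal. The element $(\varpi1_n,1)$ has finitely many eigenvalues on $V_N$, and it acts on $\Sigma_s$ by a nonzero constant times $q^{ns}$. So $\Sigma_s$ is a quotient of $V_N$ for only finitely many values of $q^{-s}$. Outside these values and the poles, Proposition \ref{P:uniq} (ii) and \eqref{E:one} give
$$\widetilde Z(v,s,f)=\widetilde Z(v_0,s,f_0)\,Z(v,s,f).$$
This is (iv), with $\gamma(\pi;s,\tau,\psi)=\widetilde Z(v_0,s,f_0)$.

By Proposition \ref{P:ind} (i), if (iv) holds for $\tau_1$ and $\tau_2$, then it holds for $\tau_1\times\tau_2$ with the product of their $\gamma$-factors. It then holds with the same factor for every nonzero subrepresentation, whose matrix coefficients are among those of $\tau_1\times\tau_2$. Every member of $\Alg$ embeds in a product of supercuspidal representations, so (iv) follows. The $\gamma$-factor is unique by \eqref{E:one}, so (v) follows too.
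\end{proof}

\subsection{The proof of Theorem \ref{T:main} (vi)}
\begin{prop}\label{P:cusp}
If $\tau$ is irreducible and supercuspidal, then $L(\pi;s,\tau)=L(s,\pi\boxtimes\tau)$.
\end{prop}
\begin{proof}
For $n=1$ the integrals $Z(v,s,f)$ are those which define $L(s,\pi\boxtimes\tau)$. Let $n\geq2$. For $v\in V^n$ the function $\Phi_v$ has compact support in $G$, so $Z(v,s,f)\in R$. Moreover, the vector $v_0$ of \eqref{E:one} lies in $V^n$. Hence \emph{$s$ is a pole of $L(\pi;s,\tau)$ if and only if $z_s$ vanishes on $V^n$}.

Let $s$ be a pole. By Proposition \ref{P:uniq} (i), $\Sigma_s$ is a quotient of $V_N$. Thus a twist of $\tau^\vee$ belongs to the cuspidal support of $\pi_n$, which forces $n=2$ and $\pi$ supercuspidal. Proposition \ref{P:speh} (iv) now gives $\tau|\cdot|^s\simeq\pi^\vee$. In this case $E_1=0$ and $E_2$ is irreducible. So $D_1D_2=1-\alpha q^{1-2s}$, and the pole is simple by Proposition \ref{P:rat}.

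Conversely, let $\tau|\cdot|^s\simeq\pi^\vee$. Then $n=2$, $\pi$ is supercuspidal, and $\Sigma_s\simeq\pi|\cdot|^{\frac12}\boxtimes\pi|\cdot|^{-\frac12}\simeq V_N$. Since $w$ exchanges the two factors of $G\times G$,
$$\Hom_{G\times G}(V,\Sigma_s)\simeq\Hom_{G\times G}\bigl(V,\pi|\cdot|^{-\frac12}\boxtimes\pi|\cdot|^{\frac12}\bigr).$$
The target on the right is not a quotient of $V_N$, so these spaces have dimension at most $1$ by Proposition \ref{P:uniq} (ii). Therefore $z_s$ is a multiple of the projection $V\to V_N$. It vanishes on $V^n$, and so $s$ is a pole. Now compare with Proposition \ref{P:jpss} (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main} (vi)]
By (iii) and Proposition \ref{P:jpss} (i), we may assume that $\tau$ is essentially square-integrable. Twisting $\pi$ or $\tau$ by a power of $|\det|$ shifts $s$ in the same way on both sides. So we may also assume that $\chi_\pi$ and $\tau$ are unitary.

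Taking linear spans in the functional equation and using \eqref{E:dual}, we find, for every $\rho\in\Alg$,
$$\gamma(\pi;s,\rho,\psi)\doteq L(\pi;1-s,\rho^*)/L(\pi;s,\rho).$$
Let $\rho$ be supercuspidal. Since $\pi\chi_\pi^{-1}\simeq\pi^\vee$, we have $L(s,\pi\boxtimes\rho^*)=L(s,\pi^\vee\boxtimes\rho^\vee)$. So Proposition \ref{P:cusp} gives $\gamma(\pi;s,\rho,\psi)\doteq\gamma(s,\pi\boxtimes\rho,\psi)$. By (v) and Proposition \ref{P:jpss} (ii), the same holds for $\tau$. That is,
$$\frac{L(\pi;1-s,\tau^*)}{L(\pi;s,\tau)}\doteq\frac{L(1-s,\pi^\vee\boxtimes\tau^\vee)}{L(s,\pi\boxtimes\tau)}.$$
None of the four L-factors has a zero. By Corollary \ref{C:half} and Proposition \ref{P:jpss} (i), the poles of both denominators lie in $\re s<\frac12$, and those of both numerators lie in $\re s>\frac12$. Hence the two denominators have the same poles with the same multiplicities, and they are equal.
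\end{proof}

\section{The general rank case}\label{S:gen}
The branching law follows from \eqref{E:z} by the argument of \cite[\S4]{It}, which we include for completeness.

\begin{theo}[{\cite[Theorem 4.1]{It}}]\label{T:branch}
Let $\pi$ be approximately tempered, $\tau\neq0$ a representation of $G_n$ of finite length, and $l\geq0$. Then
$$\Hom_{G_n\times G_{n+2l}}\bigl(\pi_{n+l},\tau\boxtimes(\tau^\vee\chi_\pi\times\pi_l)\bigr)\neq0.$$
\end{theo}
\begin{proof}
Apply \eqref{E:z} to $\tau^\vee$ at $s=\frac{l+1}2$, and twist by $|\det|^{\frac l2}$. We get a nonzero $G_n\times G_n$-map $\pi_n|\cdot|^{\frac l2}\to\tau\boxtimes\tau^\vee\chi_\pi|\cdot|^l$. This settles the case $l=0$. For $l>0$, compose it with the surjection \eqref{E:lambda} for the partition $(n,l)$ of $n+l$. The result is a nonzero $G_n\times P_{(n,2l)}$-map
$$\pi_{n+l}\longrightarrow\tau\boxtimes\tau^\vee\chi_\pi|\cdot|^l\boxtimes\pi_l|\cdot|^{-\frac n2}.$$
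Since $\delta_{P_{(n,2l)}}^{1/2}=|\det|^l\boxtimes|\det|^{-\frac n2}$, Frobenius reciprocity gives the theorem.
\end{proof}

\end{document}
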